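# Lagrangian caps from triple grid diagrams, by one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackwell, Gay and Lambert-Cole proved that a triple grid diagram determines a Lagrangian cap for its three Legendrian links, in the complement of three balls in $\mathbb{CP}^2$. We give a short proof. Our cap is a union of explicit Lagrangian sections of the moment map, one for each point of the diagram. The sections fit together smoothly because two points cut a circle into two arcs whose midpoints are antipodal. The boundary links are identified by linear interpolation.

## 1. Introduction

### The theorem

A *triple grid diagram* is a finite set $D\subset\mathbb R^2/\mathbb Z^2$ that meets each circle $x=c$ (colour $\alpha$), $y=c$ (colour $\beta$) and $x+y=c$ (colour $\gamma$) in zero or two points. Two points of $D$ on such a circle are *partners* of that colour. These are the geometric diagrams of [BGL]. A combinatorial diagram gives one by placing each dot at the centroid of its lower left grid triangle.

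Draw $D$ in an open unit square and join the $\alpha$- and $\beta$-partners by vertical and horizontal segments, called *edges*. Rotate the picture $45^\circ$ clockwise, round the top and bottom corners, and turn the left and right corners into cusps. The result is the front of a Legendrian link $\Lambda_{\alpha\beta}\subset\mathbb R^3\subset S^3$. The links $\Lambda_{\beta\gamma}$ and $\Lambda_{\gamma\alpha}$ are obtained in the same way from $\sigma D$ and $\sigma^2D$, where $\sigma(x,y)=(y,-x-y)$.

The surface $R(D)$ consists of an oriented disc for each point of $D$ and an orientation-reversing band for each pair of partners. The bands are attached to each disc in the clockwise order $\alpha,\beta,\gamma$. The boundary splits into $\partial_{\alpha\beta}R(D)$, $\partial_{\beta\gamma}R(D)$ and $\partial_{\gamma\alpha}R(D)$ according to the colours of the bands it runs along.

Give $\mathbb{CP}^2$ its standard symplectic form $\omega$. Let
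$$B_1=\{[z_1:z_2:1] : |z_1|^2+|z_2|^2\le\tfrac15\},$$
and let $B_2$ and $B_3$ be the corresponding balls about $[0:1:0]$ and $[1:0:0]$. Let $X$ be the complement of their interiors. The radial Liouville field $V_i$ induces the standard contact structure on $\partial B_i$.

**Theorem** ([BGL, Theorem 1.3]). *For every triple grid diagram $D$ there is a properly embedded Lagrangian surface $L\subset X$ with the following properties.*

1. *Near $\partial B_i$, the surface $L$ is tangent to $V_i$. Hence $\Lambda_i=L\cap\partial B_i$ is a Legendrian link.*
2. *There are contactomorphisms $\partial B_i\to S^3$ taking $\Lambda_1,\Lambda_2,\Lambda_3$ to $\Lambda_{\alpha\beta},\Lambda_{\beta\gamma},\Lambda_{\gamma\alpha}$, respectively.*
3. *There is a diffeomorphism $L\to R(D)$ taking $\Lambda_1,\Lambda_2,\Lambda_3$ to $\partial_{\alpha\beta}R(D),\partial_{\beta\gamma}R(D),\partial_{\gamma\alpha}R(D)$, respectively.*

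### Previous proofs

The proof in [BGL] develops an outline in Blackwell's thesis [B]. In each solid torus of the standard trisection, it constructs a tangle of flat arcs satisfying an area condition, together with a Legendrian lift. It then assembles the cap over thirteen regions of the moment triangle. This uses three symplectic flows, three Liouville flows, and interpolations between the flat and Legendrian tangles. The boundary links are identified by Legendrian Reidemeister moves, illustrated on an example.

Gulati and Lambert-Cole [GL] study the moduli of diagrams and quote the theorem. Fushida-Hardy and Wakelin [FW] construct caps from multi-grid diagrams in all symplectic toric 4-manifolds. According to their outline, they also first prescribe curves in hypersurfaces and then build surfaces interpolating between them.

### What is new

We give a different construction, in which the whole cap is defined by the single formula (2) below. It needs no trisection, no area condition and no interpolating pieces. The cap is a union of gradient graphs over a hexagon, and its smoothness, embeddedness and topology are read off from the formula. Property 2 follows from a convexity lemma, with no Reidemeister moves.

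We use no result of [BGL]. Apart from standard coordinates, we need two textbook facts about a closed connected cooriented contact 3-manifold [Ge, §2.6].

* *Isotopy extension.* A Legendrian isotopy of a link extends to an ambient contact isotopy.
* *Contact disc theorem.* Two coorientation-preserving contact embeddings of a neighbourhood of $0\in\mathbb R^3$ agree near $0$ after one of them is composed with an ambient contactomorphism.

Several ideas come from elsewhere. Constant sections over a central triangle are the first piece of the cap in [BGL]. Our gluing imitates the description of a real toric manifold as copies of its polytope glued along facets [DJ]. Fronts on the Heegaard torus are related to grid diagrams in [BG]. Gradient graphs and logarithmic cutoffs are standard tools.

## 2. The cap

### Coordinates

For $p=(p_1,p_2)$ put $p_3=1-p_1-p_2$, and let $\Delta$ be the triangle where all $p_j\ge0$. Put $e_j=\nabla p_j$, so that $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$. For $p\in\Delta$ and $q\in T=\mathbb R^2/\mathbb Z^2$, let
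$$\Phi(p,q)=[\sqrt{p_1}\,e^{2\pi iq_1}:\sqrt{p_2}\,e^{2\pi iq_2}:\sqrt{p_3}\,].$$
Over the interior of $\Delta$ these are coordinates, and $\omega=dp_1\wedge dq_1+dp_2\wedge dq_2$ up to a positive constant. Adding $te_j$ to $q$ multiplies $z_j$ by $e^{2\pi it}$. Over the open side $p_j=0$, the map $\Phi$ collapses exactly the circles of direction $e_j$.

The balls $B_1,B_2,B_3$ are given by $p_3\ge\frac56$, $p_2\ge\frac56$ and $p_1\ge\frac56$. Thus $X$ lies over the hexagon
$$H=\{p : 0\le p_j\le\tfrac56 \text{ for } j=1,2,3\},$$
which has *long sides* $p_j=0$ and *short sides* $p_j=\frac56$. Each $V_i$ fixes $q$ and moves $p$ radially away from a vertex of $\Delta$. For example, $V_1=p_1\partial_{p_1}+p_2\partial_{p_2}$.

Place $D$ in $T$ by $q=(-x,y)$. Then $e_2,e_1,e_3$ are the directions of the colours $\alpha,\beta,\gamma$. The symplectomorphism $[z_1:z_2:z_3]\mapsto[z_3:z_1:z_2]$ takes $B_3$ to $B_2$ and $B_2$ to $B_1$, and it induces $\sigma$ on $T$. Our construction commutes with this symmetry, so properties 1 and 2 need only be checked at $B_1$.

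### The formula

For $v\in D$, write its partner in the direction $e_j$ as $w=v+d_j(v)e_j$, with $0<d_j(v)<1$. Then $d_j(w)=1-d_j(v)$. As $p$ approaches the side $p_j=0$, we will slide each of $v$ and $w$ to the midpoint of the arc ahead of it.

Fix a smooth function $f>0$ on $H$, symmetric in $p_1,p_2,p_3$, that equals $1-p_j$ near each short side $p_j=\frac56$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\varepsilon>0$ put
$$\chi_j=\chi\big(\varepsilon\log(p_j/f)\big).$$
This extends smoothly to $H$, equals $1$ near the side $p_j=0$, and is supported in $\{p_j<\frac1{12}\}$. The three supports are disjoint, since $p_i+p_j\ge\frac16$ on $H$ for $i\neq j$. Uniformly on $H$,
$$\nabla(p_j\chi_j)=\chi_je_j+\varepsilon\,\chi'\big(\varepsilon\log(p_j/f)\big)\Big(e_j-\frac{p_j\nabla f}{f}\Big)=\chi_je_j+O(\varepsilon).\tag{1}$$

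Define
$$\boxed{\,s_v=v+\frac12\sum_{j=1}^3d_j(v)\,\nabla(p_j\chi_j)\,}\tag{2}$$
and let
$$L_v=\{\Phi(p,s_v(p)):p\in H\},\qquad L=\bigcup_{v\in D}L_v .$$
We show that $L$ satisfies the theorem for all sufficiently small $\varepsilon$.

### Proof of everything except property 2

**Away from the long sides.** Here each sheet $L_v$ is a translate of the graph of a gradient, so it is smooth and Lagrangian.

To see that the sheets are disjoint, consider for each $j$ and each $\tau\in[0,1]$ the points
$$v+\tfrac\tau2\,d_j(v)\,e_j\in T,\qquad v\in D.$$
These points are distinct. Two of them lie on different circles of direction $e_j$ unless they come from partners. In that case they differ by
$$\big((1-\tau)\,d_j(v)+\tfrac\tau2\big)\,e_j,\tag{3}$$
and the coefficient lies in $(0,1)$. By compactness, their mutual distances have a positive lower bound depending only on $D$. At each $p$ at most one term of the sum in (2) is nonzero. So by (1), the points $s_v(p)$ are within $O(\varepsilon)$ of one of these configurations, and they are distinct for small $\varepsilon$.

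**Near a long side.** Take the side $p_2=0$; the others are symmetric. Near it, $s_v$ is the constant $m=v+\frac12d_2(v)e_2$, which lies on the $\alpha$-circle through $v$. So $L_v$ shares this side with the sheet of its $\alpha$-partner $w$, and meets no other sheet there. By (3) with $\tau=1$, we have $s_w=m+\frac12e_2$. Hence, near this side, $L_v\cup L_w$ is the intersection of $X$ with
$$\{[r_1e^{2\pi im_1}:r_2e^{2\pi im_2}:1] : r_1>0,\ r_2\in\mathbb R\},$$
where $r_2\ge0$ on $L_v$ and $r_2\le0$ on $L_w$. This is an open piece of a rotated $\mathbb{RP}^2$, so it is smooth and Lagrangian.

**Near a short side.** Near $p_3=\frac56$ we have $\chi_3=0$ and $f=p_1+p_2$. So $p_1\chi_1$ and $p_2\chi_2$ are homogeneous of degree one in $(p_1,p_2)$, and $s_v$ is constant along rays from the origin. Thus $L$ is tangent to $V_1$, and in particular transverse to $\partial B_1$. We conclude that $L$ is a properly embedded Lagrangian surface with property 1.

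**Topology.** The surface $L$ consists of one copy of $H$ for each point of $D$. Partners are glued by the identity along the long side of their colour. Orient $H$ so that the long sides $\alpha,\beta,\gamma$ occur clockwise. Two glued copies induce the same orientation on their common side, so a neighbourhood of that side is an orientation-reversing band. This is the definition of $R(D)$. The short sides belonging to $B_1,B_2,B_3$ lie between the long sides coloured $\alpha\beta$, $\beta\gamma$, $\gamma\alpha$, respectively. This proves property 3.

## 3. The boundary links

It remains to identify $\Lambda_1$ with $\Lambda_{\alpha\beta}$. We show that after small perturbations both belong to one convex family of embedded Legendrian links.

Let $Q\subset\mathbb R^2$ be the open square in which the edges are drawn, and regard $D$ as a subset of $Q$. Then (2) defines $s_v$ with values in $\mathbb R^2$.

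### Fronts

On $\partial B_1$ put $\rho=p_2/p_1\in[0,\infty]$. The complement of the two circles $\rho=0$ and $\rho=\infty$ is $(0,\infty)\times T$, with contact form $dq_1+\rho\,dq_2$. Recall that $q=(-x,y)$, and set
$$\bar x=\frac{x+y}{\sqrt2},\qquad \bar y=\frac{1-\rho}{1+\rho},\qquad \bar z=\frac{y-x}{\sqrt2}.$$
Then
$$d\bar z-\bar y\,d\bar x=\frac{\sqrt2}{1+\rho}\,(dq_1+\rho\,dq_2).$$
So the covering space $(0,\infty)\times\mathbb R^2$ is the slab $|\bar y|<1$ in standard contact $\mathbb R^3$. The front of a Legendrian curve is its projection to the $(x,y)$-plane, rotated $45^\circ$ clockwise.

The box $U=(0,\infty)\times Q$ embeds both in $\partial B_1$ and in $\mathbb R^3\subset S^3$. The two images of a Legendrian link in $U$ are related by a contactomorphism $\partial B_1\to S^3$. Indeed, put the origin at the centre of $U$. The contact dilations $(\lambda\bar x,\lambda\bar y,\lambda^2\bar z)$, $0<\lambda\le1$, shrink the link within $U$ towards the origin, where the contact disc theorem applies.

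It therefore suffices to move $\Lambda_{\alpha\beta}$ into $U$ by a Legendrian isotopy, and to show that its image in $\partial B_1$ is Legendrian isotopic to $\Lambda_1$.

### A convex family of links

Fix $\delta>0$ so that distinct parallel edges lie on circles more than $2\delta$ apart in $T$. Let $0<\kappa<1$.

A *$\kappa$-plat* is a closed immersed Legendrian 1-manifold in the slab of the following form. The plane $\rho=1$ cuts it into arcs, one for each edge, joined end to end as the edges are. The arc of a vertical edge $vw$, where $v_2<w_2$, has a regular parameter $t$, increasing from the $v$-end to the $w$-end, such that
$$\rho=\kappa^2+t^2,\tag{4}$$
$$|q_1(t)-v_1|<\delta,\qquad q_2'(0)>0,\qquad 0<q_2(t)-q_2(-t)<1\ \text{ for }t>0.\tag{5}$$
The arcs of horizontal edges satisfy the same conditions with the indices $1,2$ exchanged and $\rho$ replaced by $1/\rho$.

By the Morse lemma, (4) just says that $\rho$ has a single critical point on the arc, a nondegenerate minimum with value $\kappa^2$.

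**Lemma.** *Any two $\kappa$-plats project to embedded, Legendrian isotopic links in $\partial B_1$.*

*Proof.* Take two distinct points of a $\kappa$-plat with the same value of $\rho$, say $\rho\le1$. If they lie on the arcs of different vertical edges, their $q_1$-coordinates differ mod $1$. If they lie on the same arc, their parameters are $\pm t$, and their $q_2$-coordinates differ mod $1$. So the projection is embedded.

Given two $\kappa$-plats, interpolate linearly between their functions $q(t)$ on each arc, keeping $\rho(t)$ fixed. The Legendrian condition $q_1'+\rho q_2'=0$ is linear in $q$, and the conditions (5) are convex. The arcs remain immersed, since $\rho'\ne0$ for $t\ne0$ and $q'(0)\neq0$. They still join smoothly, since $\rho$ is a local parameter on both plats at $\rho=1$. So the interpolation runs through $\kappa$-plats. ∎

We now perturb each of our two links to a $\kappa$-plat, for every sufficiently small $\kappa$. We describe the vertical edges; the horizontal ones are symmetric.

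### The link $\Lambda_{\alpha\beta}$: bend the edges

Draw the front with small roundings and cusps along which the tangent line turns with nonzero speed, and with $\rho=1$ at the cusps. The plane $\rho=1$ cuts the link into one arc for each edge. On the interior of the arc of a vertical edge, $q_2$ is a regular parameter. The function $\rho$ vanishes on the straight part of the arc, has negative derivative before it, and has positive derivative after it.

Let $q_2=c$ be the midpoint of the straight part. Choose a smooth $g(q_2)$, compactly supported in the interior of the arc, with $g'=1+(q_2-c)^2$ on a neighbourhood of the straight part. Replace
$$(\rho,\ q_1)\quad\text{by}\quad(\rho+\kappa^2g',\ q_1-\kappa^2g).$$
This preserves the equation $dq_1+\rho\,dq_2=0$, so for small $\kappa$ it gives a Legendrian isotopy in $\mathbb R^3$. Afterwards the only critical point of $\rho$ is a nondegenerate minimum at $c$, with value $\kappa^2$. The new arc lies in $U$, its $q$-projection is close to the edge, and $q_2$ increases along it. So (4) and (5) hold, and we have a $\kappa$-plat in $U$.

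### The link $\Lambda_1$: push it off the two circles

The link $\Lambda_1$ is the union of the curves $q=s_v(\rho)$, $0\le\rho\le\infty$. Let $vw$ be a vertical edge with $v_2<w_2$. For $\rho\le1$ we have $p_1\ge\frac1{12}$, so only the term $j=2$ contributes to (2). By (1) and (3), for small $\varepsilon$ the first coordinates of $s_v$ and $s_w$ are within $\delta$ of $v_1$, and the second coordinate of $s_w-s_v$ lies in $(0,1)$. Fix such an $\varepsilon$.

Thus we need only modify the link near $\rho=0$. There $s_v$ is a constant $m$, and $s_w=m+\frac12e_2$. Use the smooth coordinates $(q_1,a,b)$ on $\partial B_1$ given by
$$a+ib=\sqrt\rho\;e^{2\pi i(q_2-m_2-1/4)}.$$
The contact form is $dq_1+\frac1{2\pi}(a\,db-b\,da)$. Near $\rho=0$ the two curves form a segment $a=0$, $q_1=m_1$, $|b|\le b_0$, with $b<0$ on the curve of $v$.

Choose a smooth $\varphi(b)$, compactly supported in $(-b_0,b_0)$, with $\varphi(b)=b$ near $0$. Replace the segment by
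$$a=\kappa\varphi'(b),\qquad q_1=m_1+\frac{\kappa}{2\pi}\big(b\varphi'(b)-2\varphi(b)\big).$$
This curve is Legendrian, since $2\pi\,dq_1=\kappa(b\varphi''-\varphi')\,db=b\,da-a\,db$. So for small $\kappa$ we obtain a Legendrian isotopy of $\Lambda_1$, and the bound on $q_1$ persists.

On the new segment, $\rho=b^2+\kappa^2\varphi'(b)^2$. This equals $b^2+\kappa^2$ near $b=0$, and it has no other critical point when $\kappa$ is small. This gives (4).

The new segment avoids the ray $\{a\le0,\ b=0\}$. It therefore lifts to the slab by
$$q_2=m_2+\tfrac14+\tfrac1{2\pi}\arg(a+ib),\qquad -\pi<\arg<\pi,$$
and this lift agrees with $s_v$ and $s_w$ at its ends. The argument has the sign of $b$, and its derivative at $b=0$ is $1/\kappa$. This gives the remaining inequalities in (5).

So $\Lambda_1$ is Legendrian isotopic to the projection of a $\kappa$-plat. Taking the same small $\kappa$ for both links, the Lemma and isotopy extension give property 2. The theorem is proved. ∎

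**Remark.** The balls need not be small. The same proof works for any three disjoint balls $\{p_j\ge c_j\}$, with $\frac1{12}$ replaced by $\frac12\min_j(1-c_j)$.
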